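\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[mathscr]{euscript}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Pee{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\I{\mathscr I}
\newcommand\m{\mathfrak m}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\Kur{\mathrm{Kur}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{Remarks}{\noindent\textbf{Remarks}.}{\medskip}

\title{Obstructed rational manifolds with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A projective manifold has unobstructed deformations if its anticanonical bundle is trivial, and also if it is nef and big. One might expect the same of every simply connected projective manifold with nef anticanonical bundle, a question which reduces to the rationally connected case. We show that, on the contrary, every singularity of finite type over $\Z$ occurs, up to smooth factors, as the Kuranishi space of a rational manifold with nef anticanonical bundle. Obstructions first appear in dimension three, where we give an example whose anticanonical system is base point free.
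\end{abstract}

\section{Introduction}

There are two classical reasons for the Kuranishi space $\Kur(X)$ of a complex projective manifold to be smooth. If $-K_X$ is ample then the obstruction space $H^2(T_X)$ vanishes. If $K_X$ is trivial then it need not vanish, but the obstructions themselves do, by the theorem of Bogomolov, Tian and Todorov [Ti, To]. Sano [Sa], extending work of Minagawa on 3-folds [Mi], showed that they also vanish when $-K_X$ is nef and big. Pairs $(X,D)$ with $D$ a smooth anticanonical divisor are unobstructed too [Ia, KKP, Sa].

The natural class containing both Calabi-Yau and weak Fano manifolds is that of manifolds with $-K_X$ nef. Some further hypothesis is needed, since the product of an abelian surface with $\Pee^1$ is obstructed [KS]. That obstruction comes from $H^1(\OO_X)$, which leads to the question, raised in [Sa], of what happens when this group vanishes. We are concerned with the simply connected case. By the theorem of Cao and H\"oring [CH], a simply connected projective manifold with $-K_X$ nef is a product of Calabi-Yau manifolds, irreducible holomorphic symplectic manifolds and a rationally connected manifold. Only the last factor is in doubt, so the problem is whether \emph{rationally connected} manifolds with nef anticanonical bundle are unobstructed.

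We will show that their deformation spaces are as bad as they could be. Call two germs \emph{smoothly equivalent} if their completed local rings become isomorphic after adjoining some power series variables to each.

\begin{Theorem}\label{murphy}
Let $Y$ be a scheme of finite type over $\Z$ and $y\in Y(\C)$. There is a smooth rational projective variety $X$ with $-K_X$ nef such that $\Kur(X)$ is smoothly equivalent to the germ $(Y_\C,y)$.
\end{Theorem}

Thus these manifolds satisfy Murphy's law in the sense of Vakil [Va]. For instance $\Kur(X)$ can be everywhere nonreduced, or have any number of branches. No other germs occur: a rationally connected $X$ has $H^2(\OO_X)=0$, so $\Kur(X)$ is smoothly equivalent to a germ of a Hilbert scheme of projective space.

The manifolds in Theorem \ref{murphy} have large dimension, so we also find the first dimension in which obstructions appear. It is not two. A rational surface with $-K$ nef has $h^0(-K)\ge K^2+1>0$, so $H^2(T)^*=H^0(\Omega^1\otimes K)$ injects into $H^0(\Omega^1)=0$.

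\begin{Theorem}\label{three}
Let $\Gamma\subset\Pee^1\times\Pee^2$ be the intersection of general divisors of bidegrees $(0,3)$ and $(2,3)$, and let $X$ be the blow up of $\Pee^1\times\Pee^2$ in $\Gamma$. Then
\begin{itemize}
\item $X$ is a smooth rational 3-fold with $-K_X$ globally generated, and
\item $\Kur(X)$ is isomorphic to the germ at the origin of $\{ab=0\}\subset\C^{26}$, where $a,b$ are two of the coordinates.
\end{itemize}
\end{Theorem}

As the obstruction is quadratic it persists on $X\times\Pee^k$, giving examples in all dimensions $\ge3$.

\smallskip
In both proofs we first find a simpler obstructed object and then build a manifold with the same deformation theory. For Theorem \ref{three} the object is a curve, and blowing it up is Mumford's device [Mu]. For Theorem \ref{murphy} it is a vector bundle encoding a configuration of points and lines in the plane. The singularities are then supplied by Mn\"ev's theorem, as they are in [Va] and in Payne's work on toric bundles [Pa].

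The difficulty is to keep $-K_X$ nef. We use products of rational elliptic fibrations, whose anticanonical bundles can be made as positive as we like along the base. The $H^1(\OO)$ of an elliptic fibre does not survive on the total space, but it reappears after twisting by a nef line bundle. Cup products of these twisted classes play the role that $\Lambda^2H^1(\OO)$ plays in the example of [KS]. As in the ruled surface of [DPS, Example 1.7], the extensions they define are still nef.

We do not determine which singularities occur when $-K_X$ is required to be semiample, or when the dimension is fixed.

\medskip\noindent\textbf{Conventions.} Throughout, $A'\to A$ is a surjection of local Artinian $\C$-algebras whose kernel $J$ is killed by the maximal ideal. A family of manifolds over a scheme $S$, with fibre $X$ over $s\in S$, is \emph{versal} at $s$ if the following holds. Given an $A$-point of $S$ centred at $s$, any flat extension to $A'$ of the induced deformation of $X$ is isomorphic, as an extension, to the one induced by an $A'$-point lifting it. In this case $\widehat\OO_{S,s}$ is a power series ring over the completed local ring of $\Kur(X)$; see [Se, Chapter 2]. By [Ar], analytic germs with isomorphic completions are isomorphic. We write $\Pee(E)$ for the space of rank one quotients of $E$.

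\section{An obstructed curve}

Let $P=\Pee^1\times\Pee^2$ and let $B=\{c=0\}\subset\Pee^2$ be a smooth cubic. For general $h\in H^0(\OO_P(2,3))$ the curve
$$
\Gamma=\{c=0=h\}\ \subset\ \Pee^1\times B\ \subset\ P
$$
is smooth and connected, and the projection $\varpi\colon\Gamma\to B$ has degree 2. The line bundles $\OO_\Gamma(1,0)$ and $\OO_\Gamma(0,1)$ have degrees 9 and 6. The normal and canonical bundles are
$$
\nu=\OO_\Gamma(0,3)\oplus\OO_\Gamma(2,3),\qquad K_\Gamma=\OO_\Gamma(0,3).
$$
So $\Gamma$ has genus 10, and $h^0(\nu)=10+27=37$, $h^1(\nu)=1$. By the usual obstruction theory [Ko, I.2], the completed local ring $R$ of the Hilbert scheme of $P$ at $\Gamma$ is therefore of the form
\begin{equation}\label{hyp}
R=\C[\![t_1,\dots,t_{37}]\!]/(F),\qquad F\in(t_1,\dots,t_{37})^2,
\end{equation}
where a priori $F$ might be zero.

\begin{Lemma}\label{node}
$R\cong\C[\![a,b,t_3,\dots,t_{37}]\!]/(ab)$.
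\end{Lemma}

\begin{Proof}
Let $\m\subset R$ be the maximal ideal. The cohomology of $\OO(0,3)$ on the universal curve over $R$ is computed, compatibly with base change, by a complex
$$
\rho\colon R^{10}\to R,\qquad\rho\equiv0\bmod\m.
$$
Restriction of cubic forms gives a map
$$
\mu\colon H^0(\OO_{\Pee^2}(3))\otimes R\ \longrightarrow\ \ker\rho\ \subset\ R^{10}
$$
whose source is also free of rank 10. Since $\Gamma$ surjects onto $B$, the kernel of $\mu$ modulo $\m$ is spanned by $c$. So there are bases $c_1,\dots,c_{10}$ of the source and $s_1,\dots,s_{10}$ of $R^{10}$ such that $c_{10}\equiv c\bmod\m$ and
$$
\mu(c_i)=s_i\quad(i\le9),\qquad\mu(c_{10})=a\,s_{10},
$$
for some $a\in\m$. Put $b=\rho(s_{10})\in\m$. From $\rho\mu=0$ we get $\rho(s_i)=0$ for $i\le9$, and
$$
ab=0\quad\text{in }R.
$$

We claim that the linear forms $da$ and $db$ on the tangent space $H^0(\nu)$ are independent. Let $n=(n_1,n_2)\in H^0(\nu)$ define the first order deformation $\Gamma_\epsilon$. The restriction of $c$ to $\Gamma_\epsilon$ is $\pm\epsilon n_1$. Thus, up to sign, $da(n)$ is the class of $n_1$ in the one dimensional quotient of $H^0(\OO_\Gamma(0,3))$ by the cubic forms. In particular $da\ne0$, while $da(n)=0$ whenever $\Gamma_\epsilon$ stays inside $\Pee^1\times B$.

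Next, $db(n)=0$ if and only if every section of $\OO_\Gamma(0,3)$ extends to $\Gamma_\epsilon$. Take $\Gamma_\epsilon$ to be the image of $\Gamma$ under a nonzero infinitesimal translation of the elliptic curve $B$. Then $da(n)=0$. As an abstract curve $\Gamma_\epsilon$ is the trivial deformation, and $\OO(0,3)$ restricts to the deformation of $K_\Gamma$ with class $\varpi^*\eta\in H^1(\OO_\Gamma)$. Here $\eta\in H^1(\OO_B)$ is the derivative of the map $B\to\mathrm{Pic}^9B$ given by translating $\OO_B(3)$. This map is \'etale, so $\eta\ne0$, and $\varpi^*\eta\ne0$ since the trace splits $\varpi^*$. A section $s\in H^0(K_\Gamma)$ extends if and only if $s\cup\varpi^*\eta=0$, and by Serre duality this fails for some $s$. Hence $db(n)\ne0$, proving the claim.

We may therefore lift $a,b$ to the first two coordinates in (\ref{hyp}). Then $F$ divides $ab$ and vanishes to order at least two, so it is a unit times $ab$.
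\end{Proof}

\begin{Remarks}
Both branches are easy to see. On $a=0$ the curve remains a double cover of a plane cubic. On $b=0$ its canonical bundle remains $\OO(0,3)$. This second branch contains complete intersections of two divisors of bidegree $(1,3)$, obtained by deforming the bundle $\OO\oplus\OO(2)$ on $\Pee^1$ to $\OO(1)\oplus\OO(1)$.
\end{Remarks}

\section{From curves to 3-folds}

Let $\pi\colon X\to P$ be the blow up in $\Gamma$, with exceptional divisor $D$. Then $-K_X=\pi^*\OO(2,3)(-D)$. This is globally generated, because $\I_\Gamma(2,3)$ is generated by $h$ and the products of $c$ with the quadratic forms on $\Pee^1$. These four sections map $X$ onto a quadric cone, and the general fibre is a plane cubic.

\begin{Lemma}\label{blow}
The family obtained by blowing up the universal curve over the Hilbert scheme is versal at $\Gamma$.
\end{Lemma}

\begin{Proof}
Let $\Gamma_A\subset P_A$ be a deformation of $\Gamma$, let $X_A$ be its blow up, and let $X'$ be a flat extension of $X_A$ to $A'$. The map $X_A\to P_A$ extends to $\pi'\colon X'\to P_{A'}$, since $H^1(\pi^*T_P)=H^1(T_P)=0$. The exceptional divisor extends to a relative Cartier divisor $D'\subset X'$, since $H^1(\OO_D(D))=0$.

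We have $R\pi_*\OO_X=\OO_P$ and $R\pi_*\OO_X(-D)=\I_\Gamma$. So $\pi'_*\OO_{X'}=\OO_{P_{A'}}$, and the ideal $\I'=\pi'_*\OO_{X'}(-D')$ is flat over $A'$ and commutes with base change. It therefore defines a flat extension $\Gamma'$ of $\Gamma_A$. By Nakayama's lemma $\I'\cdot\OO_{X'}=\OO_{X'}(-D')$, so $\pi'$ factors through the blow up of $\Gamma'$. This is a map of flat $A'$-schemes which is the identity over $A$, and so an isomorphism.
\end{Proof}

Thus $R$ is a power series ring over the completed local ring of $\Kur(X)$. By Lemma \ref{node}, $\Kur(X)$ is then the union of two smooth transverse hypersurfaces in $H^1(T_X)$.

To find the dimension of this space, note that $R\pi_*T_X$ is the kernel of the surjection $T_P\to\nu$, so that
$$
H^0(T_P)\to H^0(\nu)\to H^1(T_X)\to0
$$
is exact. A vector field on $P$ which is tangent to $\Gamma$ vanishes on it, as $\Gamma$ has genus 10. Its two components then vanish on $\Pee^1$ and on the cubic $B$ respectively, so they are zero. Hence $h^1(T_X)=37-11=26$, which proves Theorem \ref{three}.

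\section{From configurations to bundles}

Let $\mathcal P$ and $\mathcal L$ be finite sets, labelling points and lines, and let $\Sigma\subset\mathcal P\times\mathcal L$. The \emph{incidence scheme}
$$
I_\Sigma\ \subset\ (\Pee^2)^{\mathcal P}\times(\Pee^{2*})^{\mathcal L}
$$
is cut out by the equations saying that the point $p$ lies on the line $\ell$ for each $(p,\ell)\in\Sigma$. We use the scheme-theoretic form of Mn\"ev's theorem.

\begin{Theorem}[{[Mn, LV]; see also [Va]}]\label{mnev}
For $Y$ of finite type over $\Z$ and $y\in Y(\C)$, the germ $(Y_\C,y)$ is smoothly equivalent to the germ of some $I_\Sigma$ at a complex point.
\end{Theorem}

The references also impose open conditions on the configuration, which do not affect the germ. They fix four of the points as a projective frame, which only removes a factor of $PGL_3$.

Fix such a $\Sigma$. Put $\Lambda=\mathcal P\sqcup\mathcal L$, with $V_p=\C$ for $p\in\mathcal P$ and $V_\ell=\C^2$ for $\ell\in\mathcal L$. Let $Z$ be the affine scheme of linear maps
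$$
\alpha_i\colon\C^3\to V_i\quad(i\in\Lambda),\qquad
\beta_{p\ell}\colon V_p\to\C,\quad\beta_{\ell p}\colon V_\ell\to\C\quad((p,\ell)\in\Sigma)
$$
satisfying
\begin{equation}\label{square}
\beta_{p\ell}\,\alpha_p=\beta_{\ell p}\,\alpha_\ell\qquad\text{for all }(p,\ell)\in\Sigma.
\end{equation}
Consider the open set $Z^\circ$ where the $\alpha_i$ are surjective and the $\beta_{p\ell}$ are invertible. There the rows of $\alpha_p$ and $\alpha_\ell$ span a point and a line in $\Pee^2$. Equation (\ref{square}) says that the point lies on the line, and determines $\beta_{\ell p}$ uniquely. So $Z^\circ\to I_\Sigma$ is a principal bundle for $\prod_iGL(V_i)\times(\C^*)^\Sigma$. Therefore
\begin{equation}\label{germ}
(Y_\C,y)\text{ is smoothly equivalent to a germ of }Z.
\end{equation}

We now turn (\ref{square}) into the condition for a filtered vector bundle to exist. Set
$$
r=3+|\mathcal P|+2|\mathcal L|+|\Sigma|,\qquad N=2r+1.
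$$
For each $i\in\Lambda$ take a smooth divisor $W_i\subset\Pee^2\times\Pee^N$ of bidegree $(3,2)$. It is fibred in plane cubics over $\Pee^N$, and $-K_{W_i}=\OO(0,N-1)$. Let
$$
W=\prod_{i\in\Lambda}W_i.
$$
Let $U\subset H^0(\OO(3,2))^\Lambda$ be a nonempty affine open set of equations for which all the $W_i$ are smooth. Over $U$ we have the family of these products $W$. Write $L_i$ for the pullback of $\OO(0,2)$ from the $i$th factor, and $L_I=\bigotimes_{i\in I}L_i$ for $I\subset\Lambda$.

\begin{Lemma}\label{coh}
On the pullback of this family to any affine scheme $\Spec A\to U$, the groups $\Ext^q(L_I,L_{I'})$ are free $A$-modules, compatible with base change. They vanish unless $I\subset I'$ and $q\le|I'\setminus I|$. There are classes $e_i\in H^1(L_i)$, defined over $U$, such that for $I\subset I'$ and $q=|I'\setminus I|$ the group has rank one, with basis the cup product of the $e_i$ for $i\in I'\setminus I$.
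\end{Lemma}

\begin{Proof}
On a single factor use the resolution
$$
0\to\OO(-3,k-2)\to\OO(0,k)\to\OO_{W_i}(0,k)\to0.
$$
For $k=-2$ the first two terms have no cohomology, since $N\ge4$. So $L_i^{-1}$ has none. For $k=0$ the first term has none, so the cohomology of $\OO$ is $A$ in degree 0. For $k=2$ we get
$$
H^0(L_i)=H^0(\OO_{\Pee^N}(2))\otimes A,\qquad
H^1(L_i)=H^2(\OO_{\Pee^2}(-3))\otimes A=A\,e_i,
$$
and nothing else. Now apply the K\"unneth formula.
\end{Proof}

Define three bundles, of total rank $r$, by
$$
G_0=\C^3\otimes\OO,\qquad G_1=\bigoplus_{i\in\Lambda}V_i\otimes L_i,\qquad
G_2=\bigoplus_{(p,\ell)\in\Sigma}L_p\otimes L_\ell.
$$
Lemma \ref{coh} gives
\begin{equation}\label{van}
\Ext^1(G_j,G_k)=0\qquad\text{for }j\ge k,
\end{equation}
and identifies elements of $\Ext^1(G_0,G_1)$ and $\Ext^1(G_1,G_2)$ with tuples
$$
\alpha=(\alpha_i\,e_i)_{i\in\Lambda},\qquad
\beta=(\beta_{p\ell}\,e_\ell+\beta_{\ell p}\,e_p)_{(p,\ell)\in\Sigma}.
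$$
Since $e_pe_\ell=-e_\ell e_p$, their Yoneda product in $\Ext^2(G_0,G_2)$ has components
$$
(\beta_{p\ell}\,\alpha_p-\beta_{\ell p}\,\alpha_\ell)\,e_\ell e_p.
$$
So over any base, $\beta\alpha=0$ is precisely the system (\ref{square}).

Over the affine scheme $U\times Z$ the tautological class $\alpha$ defines an extension
$$
0\to G_1\to Q\to G_0\to0,
$$
and we have the exact sequence
\begin{equation}\label{les}
\Ext^1(G_0,G_2)\to\Ext^1(Q,G_2)\to\Ext^1(G_1,G_2)\stackrel{\alpha}{\longrightarrow}\Ext^2(G_0,G_2).
\end{equation}
The tautological class $\beta$ therefore lifts to some $\widetilde\beta\in\Ext^1(Q,G_2)$, which we fix. Choose a basis of the free module $\Ext^1(G_0,G_2)$ over $U$, say of size $M$, and put
$$
S=U\times Z\times\C^M.
$$
The last factor gives a tautological class $\gamma\in\Ext^1(G_0,G_2)$. Adding its image under (\ref{les}) to $\widetilde\beta$ defines, over $S$, a family of rank $r$ bundles
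\begin{equation}\label{E}
0\to G_2\to E\to Q\to0.
\end{equation}

\section{Obstructed manifolds}

Fix a complex point $s\in S$. Write $W$, $Q_s$ and $E_s$ for the corresponding manifold and bundles, and let
$$
\pi\colon X=\Pee(E_s)\to W.
$$

\begin{Lemma}\label{nef}
$X$ is rational and $-K_X$ is nef.
\end{Lemma}

\begin{Proof}
The generic fibre of $W_i\to\Pee^2$ is a smooth quadric in $N+1>4$ variables over $\C(\Pee^2)$. It has a rational point by the Tsen-Lang theorem, so it is rational. Hence so are $W_i$, $W$ and $X$.

The bundle $E_s$ is an iterated extension of globally generated line bundles, so it is nef [La, Theorem 6.2.12]. That is, $\OO_X(1)$ is nef. We have
$$
K_X^{-1}=\OO_X(r)\otimes\pi^*(K_W\otimes\det E_s)^{-1},
$$
and $\det E_s=\bigotimes L_i^{n_i}$ with $0\le n_i\le r$. So $(K_W\otimes\det E_s)^{-1}$ is the exterior product of the bundles $\OO_{W_i}(0,N-1-2n_i)$. These are globally generated because $N-1=2r$.
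\end{Proof}

\begin{Lemma}\label{versal}
The family $\Pee(E)$ over $S$ is versal at $s$.
\end{Lemma}

\begin{Proof}
Take an $A$-point $(u,\alpha,\beta,\gamma)$ of $S$ centred at $s$, giving $W_A$, $Q_A$, $E_A$ and $X_A=\Pee(E_A)$. Let $X'$ be a flat extension of $X_A$ to $A'$. We lift $u$, then $(\alpha,\beta)$, then $\gamma$.

Let $T$ be the tangent bundle of $\Pee^2\times\Pee^N$. We have $H^1(T)=0$ and
$$
H^2(T(-3,-2))=H^2(\OO_{\Pee^2}(-3))\otimes H^0(T_{\Pee^N}(-2))=0,
$$
so $H^1(T|_{W_i})=0$. The other factors of $W$, and the fibres of $\pi$, have no higher cohomology of $\OO$. So the pullback of $T$ to $X$ also has $H^1=0$, and each of the maps $X_A\to\Pee^2\times\Pee^N$ extends to $X'$.

Lift the $i$th equation $u_i$ arbitrarily to $A'$. Its pullback to $X'$ vanishes over $A$, so it lies in
$$
H^0(X,\OO(3,2))\otimes J=H^0(W_i,\OO(3,2))\otimes J.
$$
Every element of this space is the restriction of a form on $\Pee^2\times\Pee^N$ with coefficients in $J$. So we can correct the lift to vanish on $X'$. This gives $u'\in U(A')$ lifting $u$, and a map $\pi'$ from $X'$ to the corresponding deformation $W'$ of $W$, extending $X_A\to W_A$. It is flat by the fibrewise criterion. As $H^2(\OO_X)=0$, the bundle $\OO_{X_A}(1)$ extends to $X'$. By cohomology and base change its direct image is a vector bundle $E'$ on $W'$ extending $E_A$, and $X'=\Pee(E')$.

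By (\ref{van}) we have $\Ext^1(G_2,E_s)=0$, so the inclusion $G_2\to E_A$ extends to a map $G_2\to E'$ on $W'$. This is the inclusion of a subbundle, with quotient $Q'$ extending $Q_A$. In the same way $\Ext^1(G_1,Q_s)=0$ lets us extend $G_1\to Q_A$ to $G_1\to Q'$, and $\Ext^1(G_0,G_0)=0$ lets us extend the identification of the cokernel with $G_0$. The resulting filtration of $E'$ has extension classes $\alpha'$ and $\beta'$ lifting $\alpha$ and $\beta$. Since $\beta'$ is the restriction of the class of $E'$ in $\Ext^1(Q',G_2)$, we have $\beta'\alpha'=0$. Thus $(\alpha',\beta')\in Z(A')$.

Now choose any lift $\gamma'$ of $\gamma$, and let $Q''$ and $E''$ be the bundles given by the point $(u',\alpha',\beta',\gamma')\in S(A')$. The extensions $Q'$ and $Q''$ have the same class, so they are isomorphic. Over $A$ such an isomorphism differs from the identity of $Q_A$ by an element of $\Hom(G_0,G_1)$, and this lifts to $A'$ by Lemma \ref{coh}. So we may identify $Q'$ with $Q''$ in a way which is the identity over $A$.

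Then $E'$ and $E''$ are two extensions of $Q'$ by $G_2$, each identified with $E_A$ over $A$. Two such lifts differ by a class
$$
\delta\in\Ext^1_W(Q_s,G_2)\otimes J.
$$
The restriction of $\delta$ to $G_1$ maps to $\beta'-\beta'=0$ under
$$
\Ext^1_W(G_1,G_2)\otimes J\to\Ext^1_{W'}(G_1,G_2),
$$
which is injective by the freeness in Lemma \ref{coh}. So by (\ref{les}), $\delta$ is the image of an element of $\Ext^1_W(G_0,G_2)\otimes J$. After adding this element to $\gamma'$ we have $E'\cong E''$ by an isomorphism which is the identity over $A$. Therefore $X'\cong\Pee(E'')$ as extensions of $X_A$.
\end{Proof}

By Lemma \ref{versal}, $\Kur(X)$ is smoothly equivalent to the germ of $S=U\times Z\times\C^M$ at $s$, and so to the germ of $Z$ at the image of $s$. By (\ref{germ}) we can choose $s$ so that this is smoothly equivalent to $(Y_\C,y)$. Together with Lemma \ref{nef}, this proves Theorem \ref{murphy}.

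\medskip
\begin{Remarks}
Rescaling the extension classes degenerates $E_s$ to $G_0\oplus G_1\oplus G_2$. So $X$ is an arbitrarily small deformation of $\Pee(G_0\oplus G_1\oplus G_2)$, whose anticanonical bundle is globally generated by the proof of Lemma \ref{nef}. By Lemma \ref{versal} the Kuranishi space of this last manifold is smoothly equivalent to the cone $Z$ at its vertex. Thus every singularity in Theorem \ref{murphy} also appears at points arbitrarily close to the origin in the Kuranishi space of a rational manifold with base point free anticanonical system.
\end{Remarks}

\end{document}
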